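\documentclass[11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\V}{\bar V}
\newcommand{\Reg}{\operatorname{Reg}}

\title{Hysteresis in deterministic traffic flows:\\
a short proof of the fundamental diagram}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract}. We give a short proof of Blank's theorem on the
two-branch fundamental diagram for particles accelerating on the integer
lattice. It rests on one observation: a particle that has once been blocked
repeats the motion of the particle ahead of it with a fixed delay. This gives
the trajectory of a tagged particle up to a bounded error, and the theorem
follows by counting. No life-times or basins of attraction of jams have to be
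computed. One part of the original statement, the error bound for non-regular
configurations, is false as printed. We give a counterexample and prove the
bound in its sharp form.

\bigskip
\noindent{\bf Keywords}: traffic flow, slow-to-start rule, fundamental diagram,
hysteresis.

\bigskip
\noindent{\bf AMS Subject Classification}: Primary 37A60; Secondary 37B15, 60K35.

\section{Introduction}

The fundamental diagram of a traffic flow expresses the long-run velocity of a
particle through the density of particles. If a stopped particle needs time to
restart, the diagram may have two branches. Blank \cite{B} analysed this
hysteresis in the following deterministic model.

Fix an acceleration $0<a\le1$; the maximal velocity is $1$. In a
\emph{configuration} $x=(x_i)_{i\in\mathbb Z}$ each site carries either a hole
($x_i=-1$) or a particle with velocity $x_i\in[0,1]$. The set $X$ of admissible
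configurations consists of those which contain a particle and in which $x_i=1$
implies $x_{i+1}=-1$. Step $t$ of the dynamics leads from time $t-1$ to time $t$
and has two stages.
\begin{enumerate}
\item Each particle of velocity $1$ changes places with the hole to its right.
\item The velocity $u$ of each particle becomes $0$ if the next site to the
right now carries a particle, and $\min\{u+a,1\}$ otherwise.
\end{enumerate}
Thus an unobstructed particle needs $w:=\lceil1/a\rceil$ steps to accelerate
from $0$ to $1$. Put
\[
 \gamma_1:=\frac1{1+w},\qquad \gamma_2:=\frac12,\qquad
 F(\rho):=\frac1w\Bigl(\frac1\rho-1\Bigr).
\]
The main result of \cite{B}, Theorem~3.1 there, says that at density $\rho$ the
time average velocity equals $1$ if $\rho<\gamma_1$ and $F(\rho)$ if
$\rho>\gamma_2$. In between it equals $1$ unless the configuration is
``ultimately jammed'', and then it equals $F(\rho)$ up to an error controlled by
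a functional $\Reg$. The result also covers configurations without a density.

We reprove it as Theorem~\ref{t:FD}, using no results from \cite{B} or elsewhere.
Two points of the printed statement have to be corrected. In a parenthetical
remark a strict inequality must be made non-strict. More seriously, the constant
in front of $\Reg$ is too small. We obtain the sharp constant, and we also show
that the printed constant is valid if the normalization in $\Reg$ is changed.
Neither correction affects the diagram itself.

Let us relate the argument to earlier work. The proof in \cite{B} computes the
basin of attraction and the life-time of each jam and then studies the gaps
between the jams that live forever. The same technique is used in \cite{B2} for
the free phase of particles with different accelerations. Ujino and Yajima
\cite{UY} derive the branches for a related automaton from special exact
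solutions. Our starting point, a recursion for crossing times, is a lattice
version of the recursion used by C\'aceres, Ferrari and Pechersky \cite{CFP} and
by Ferrari and Rolla \cite{FR} for a continuous model with random restart times.
That a follower's trajectory is a translate of its leader's is the postulate of
Newell's car-following theory \cite{N}; see \cite{D} for its relation to
cellular automata. In the present model this holds from the first blocking on,
which is the counterpart, for a single pair of particles, of the periodic motion
of holes in \cite[Lemma~3.2]{B}. The simplification comes from applying it along
a chain of particles that ends at the first one not yet blocked.

Section~\ref{s:dyn} describes the trajectory of a tagged particle.
Section~\ref{s:FD} deduces the fundamental diagram. Section~\ref{s:sharp}, which
the proof does not need, contains the counterexample.

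\section{Dynamics of particles and holes}\label{s:dyn}

The indices $+$ and $-$ denote upper and lower limits, and are dropped when the
two agree. The \emph{densities} $\rho_\pm(x)$ are the limits of the fraction of
the sites $1,\dots,i$ that carry particles. The \emph{time average velocities}
$\V_\pm$ of a particle are the limits of $L(t)/t$, where $L(t)$ is the distance
it covers in $t$ steps.

In this section there are infinitely many holes at positive sites. Particles
keep their order under the dynamics, and so do holes. Number each of the two
families from left to right by consecutive integers. If particle $n$ starts to
the left of hole $k$, let $T(n,k)\ge1$ be the step at which it \emph{crosses}
this hole, that is, changes places with it. In all other cases, including those
of a missing particle or hole, put $T(n,k):=0$. In one step a particle crosses
at most one hole, and a hole is crossed by at most one particle.

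\begin{lemma}\label{l:rule}
Let particle $n$ start to the left of hole $k$, and put $A:=T(n,k-1)$ and
$B:=T(n+1,k)$. Then $T(n,k)$ is finite, and
\begin{align}
 T(n,k)&=B+w   &&\text{if } B>\max\{A,1\},\label{e:block}\\
 T(n,k)&=A+1   &&\text{if } A\ge\max\{B,1\},\label{e:pass}\\
 T(n,k)&\le w+1&&\text{if } A=0,\ B\le1.\label{e:start}
\end{align}
In the first case we say that $n$ is \emph{blocked at} $k$.
\end{lemma}

\begin{proof}
By induction on the initial distance between the particle and the hole, $A$ and
$B$ are finite. At times $A\le t<T(n,k)$ the first hole ahead of $n$ is $k$, and
it is adjacent to $n$ exactly when $t\ge B$. In the first case the velocity of
$n$ is therefore set to $0$ at time $B-1\ge1$ and increases afterwards. It
reaches $1$ at time $B-1+w$, and the particle moves at the next step. In the
second case $n$ has moved at step $A$ and keeps velocity $1$. In the third case
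it accelerates from the first step on and has velocity $1$ by time $w$.
\end{proof}

\begin{lemma}\label{l:copy}
If $n$ is blocked at $k$, then $T(n,l)=T(n+1,l)+w$ for all $l\ge k$.
\end{lemma}

\begin{proof}
For $l=k$ this is \eqref{e:block}. Let $l>k$ and $C:=T(n+1,l-1)\ge1$, and
suppose that $T(n,l-1)=C+w$. By Lemma~\ref{l:rule} applied to particle $n+1$,
either $T(n+1,l)=C+1$ or $T(n+1,l)>C+w$. In the first case \eqref{e:pass} applies
to $n$ and gives $T(n,l)=C+w+1$, as required. In the second case $n$ is blocked
at $l$, and \eqref{e:block} applies.
\end{proof}

For positive integers $c_1<c_2<\dots$ the upper and lower limits of
$\#\{l:c_l\le i\}/i$ are those of $l/c_l$. Indeed, the former ratio equals
$l/c_l$ at $i=c_l$ and stays above $l/c_{l+1}$ for $c_l\le i<c_{l+1}$. Hence, for
particle $n$, and with $s_l$ denoting the initial site of hole $l$,
\begin{equation}\label{e:limits}
 \V_\pm=\bigl(l/T(n,l)\bigr)_\pm,\qquad 1-\rho_\mp=(l/s_l)_\pm
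 \qquad(l\to\infty).
\end{equation}

\begin{corollary}\label{c:same}
All particles of $x$ have the same velocities $\V_\pm=:\V_\pm(x)$.
\end{corollary}

\begin{proof}
If $n$ is blocked at some hole, then $T(n,l)-T(n+1,l)=w$ for large $l$.
Otherwise $l-O(1)\le T(n+1,l)<T(n,l)=l+O(1)$. In both cases the difference of
the crossing times is bounded, and \eqref{e:limits} applies.
\end{proof}

Call two configurations \emph{equivalent} if they agree to the right of some
site, and call $x$ \emph{standard} if $x_i=0$ for all $i\le0$. A particle is not
influenced by anything behind it. So if $x$ has infinitely many particles at
positive sites, passing to its \emph{standard version}, by setting $x_i:=0$ for
$i\le0$, changes neither $\rho_\pm$ nor $\V_\pm$.

In a standard configuration give the number $0$ to the particle at the origin
and the number $1$ to the leftmost hole. Write
\[
 t_l:=T(0,l),\qquad N_l:=s_l-l .
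\]
Then $N_l$ is the number of particles initially in $(0,s_l]$. Particle $0$
crosses the holes $1,\dots,l$ in turn, and it crosses hole $l$ after these $N_l$
particles, so
\begin{equation}\label{e:trivial}
 t_l\ge l,\qquad t_l>N_l .
\end{equation}

\begin{theorem}\label{t:key}
Let $x$ be standard. For each $l\ge1$ there is a site $q_l\in[0,s_l)$ such that
the numbers $P_l$ of particles and $H_l$ of holes initially in $(q_l,s_l]$
satisfy
\begin{equation}\label{e:key}
 0\le t_l-w(N_l-P_l)-H_l\le w,\qquad P_l<H_l+w .
\end{equation}
\end{theorem}

In words, each particle in $(0,q_l]$ costs $w$ steps, each hole in $(q_l,s_l]$
costs one step, and the latter segment is at most about half full.

\begin{proof}
Let $m\ge0$ be the smallest number of a particle that is blocked at none of the
holes $1,\dots,l$. Particle $N_l$, the last one before hole $l$, has this
property, so $m\le N_l$. Let $q_l$ be the initial site of $m$; then
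$m=N_l-P_l$. Lemma~\ref{l:copy}, applied to the particles $0,\dots,m-1$, gives
\[
 t_l=wm+T(m,l).
\]
By \eqref{e:start} and \eqref{e:pass}, particle $m$ crosses its first hole by
step $w+1$ and then crosses one hole per step up to hole $l$. Hence
$H_l\le T(m,l)\le H_l+w$. Finally $P_l<T(m,l)$, because $P_l$ particles cross
hole $l$ before $m$ does.
\end{proof}

\section{Derivation of the fundamental diagram}\label{s:FD}

We first recall the remaining notions of \cite{B}. A \emph{jam} is a maximal
block of adjacent particles with velocities below $1$. A particle of velocity
$1$ has a hole directly ahead of it. So the jams at time $t$ are the nonempty
sets $J_l(t)$, where $J_l(t)$ consists of the particles with velocity below $1$
whose first hole ahead is $l$. A jam is followed in time by keeping $l$
fixed.\footnote{In particular, a particle stopped by the last member of a jam
just as that member reaches velocity $1$ continues the same jam, as it does in
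the computation of basins of attraction in \cite[Theorem~2.1]{B}.}
We call it \emph{permanent} if $J_l(t)\ne\emptyset$ for all $t\ge0$; in \cite{B}
such a jam is said to have an infinite life-time, or an infinite basin of
attraction. A configuration is \emph{ultimately jammed} if some equivalent
configuration has permanent jams starting arbitrarily far to the right.

Let $x$ be standard, with infinitely many holes. Each particle $n<0$ is blocked
at hole $1$, since $n+1$ starts at rest and so $T(n+1,1)\ge2$. By
Lemma~\ref{l:copy},
\begin{equation}\label{e:tail}
 T(n,l)=t_l+w|n|\qquad(n\le0,\ l\ge1).
\end{equation}

\begin{lemma}\label{l:jam}
If $l\ge2$ and $t_l>t_{l-1}+1$, then $J_l$ is a permanent jam.
\end{lemma}

\begin{proof}
By \eqref{e:tail} every particle $n\le0$ pauses between the holes $l-1$ and $l$,
so it belongs to $J_l$ at time $T(n,l-1)$. Thus $J_l(t)\ne\emptyset$ for
arbitrarily large $t$. It remains to see that $J_l(t)=\emptyset$ implies
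$J_l(t+1)=\emptyset$. If $J_l(t)$ is empty, there is at most one particle
between the two holes, and it leaves at the next step. A particle arriving at
that step finds hole $l$ directly ahead and keeps velocity $1$.
\end{proof}

By \eqref{e:tail}, after a transient period each hole moves exactly once every
$w$ steps. Let $K_l(t)$ be the number of particles that hole $l$ has met by time
$t$. The \emph{defect} of the hole is defined in \cite{B} as the value of
$K_l(t)-t/w$ at the end of the transient period. In the periodic regime this
quantity oscillates by less than $1$, and $K_l(t_l)=N_l+1$. So, up to a
uniformly bounded term that plays no role below, the defect is
\begin{equation}\label{e:defect}
 D_l:=N_l-t_l/w=P_l-H_l/w+O(1),
\end{equation}
where the second equality is \eqref{e:key}. For an ultimately jammed $x$ put,
using its standard version,
\[
 \Reg(x):=\limsup_{l\to\infty}|D_l|/s_l,\qquad
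 \Reg^*(x):=\limsup_{l\to\infty}|D_l|/l .
\]
The first is the functional of \cite{B}, and $x$ is \emph{regular} if it
vanishes. By \eqref{e:defect}, $\Reg(x)\le1$. A configuration with only finitely
many holes at positive sites is counted as ultimately jammed, with
$\Reg=\Reg^*=0$.

To pass to upper and lower limits we use the following remark.

\begin{lemma}\label{l:seq}
Let $\alpha_l,\beta_l\ge0$ be bounded and
$|\alpha_l-\beta_l|\le\varepsilon_l\beta_l$, where
$R:=\limsup\varepsilon_l<\infty$. Then $|\alpha_\pm-\beta_\pm|\le R\beta_\pm$.
\end{lemma}

\begin{proof}
For $r>R$ and large $l$ we have
$\max\{0,1-r\}\beta_l\le\alpha_l\le(1+r)\beta_l$. Take upper or lower limits and
let $r\downarrow R$.
\end{proof}

\begin{theorem}\label{t:FD}
Let $0<a\le1$ and $x\in X$.
\begin{itemize}
\item[(a)] If $\rho_+(x)\le\gamma_1$, then $\V(x)=1$.
\item[(b)] If $x$ is not ultimately jammed, then $\V(x)=1$ and
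$\rho_+(x)\le\gamma_2$.
\item[(c)] If $x$ is ultimately jammed and $\rho_-(x)>0$, then
\begin{equation}\label{e:c1}
 \bigl|\V_\pm(x)-F(\rho_\mp(x))\bigr|\le\frac{\V_\pm(x)}{\rho_\mp(x)}\,\Reg(x),
\end{equation}
and, whenever $\Reg^*(x)$ is finite,
\begin{equation}\label{e:c2}
 \bigl|\V_\pm(x)-F(\rho_\mp(x))\bigr|
 \le\Bigl(\frac1{\rho_\mp(x)}-1\Bigr)\Reg^*(x).
\end{equation}
In particular, $\V_\pm(x)=F(\rho_\mp(x))$ if $x$ is regular.
\item[(d)] If $\rho(x)$ exists and exceeds $\gamma_2$, then $x$ is ultimately
jammed and regular, and $\V(x)=F(\rho(x))$.
\end{itemize}
\end{theorem}

\begin{proof}
If there are finitely many holes at positive sites, then $\rho=1$ and $\V=0$. If
there are finitely many particles there, then $\rho=0$, the configuration is not
ultimately jammed, and the rightmost particle is never blocked, so $\V=1$ by
Corollary~\ref{c:same}. The theorem holds in both cases. Otherwise we may assume
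that $x$ is standard, and we use \eqref{e:limits} with $n=0$.

(a) The segment $(0,q_l]$ contains $m=N_l-P_l$ particles and $l-H_l=q_l-m$
holes. So \eqref{e:trivial} and \eqref{e:key} give
\[
 0\le t_l-l\le(w+1)m-q_l+w .
\]
Since $\rho_+\le1/(w+1)$, for every $\varepsilon>0$ the right side is at most
$\varepsilon q_l+C_\varepsilon$, with $C_\varepsilon$ independent of $l$. Also
$q_l<s_l=O(l)$, because $\rho_+<1$. Hence $t_l/l\to1$.

(b) Only finitely many jams $J_l$ are permanent, so $t_l=l+O(1)$ by
Lemma~\ref{l:jam}, and $\V=1$. By \eqref{e:trivial}, $s_l=l+N_l\le2l+O(1)$, so
$\rho_+\le1/2$.

(c) Since $s_l-D_l=l+t_l/w$, we have
\begin{equation}\label{e:id}
 \frac l{s_l}=\Bigl(1-\frac{D_l}{s_l}\Bigr)\varphi\Bigl(\frac l{t_l}\Bigr),
 \qquad\text{where }\ \varphi(v):=\frac{wv}{1+wv}.
\end{equation}
The function $\varphi$ is continuous and increasing, so Lemma~\ref{l:seq} gives
\[
 |1-\rho_\mp-\varphi(\V_\pm)|\le\Reg(x)\,\varphi(\V_\pm).
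\]
Multiplying by $(1+w\V_\pm)/(w\rho_\mp)$ we get \eqref{e:c1}. Similarly, as in
the proof of \cite[Lemma~3.3]{B}, for large $l$ we have
\begin{equation}\label{e:id2}
 \frac l{t_l}=\Bigl(1+\frac{wD_l}{t_l}\Bigr)F\Bigl(\frac{N_l}{s_l}\Bigr).
\end{equation}
Here $F$ is continuous and decreasing, $(N_l/s_l)_\pm=\rho_\pm>0$ and
$t_l\ge l$, so Lemma~\ref{l:seq} gives \eqref{e:c2}.

(d) By (b), $x$ is ultimately jammed. The number of particles in $(0,q]$ is
$\rho q+o(s_l)$ uniformly in $0\le q\le s_l$. Therefore
\begin{equation}\label{e:PH}
 P_l=\rho\,(s_l-q_l)+o(s_l),\qquad H_l=(1-\rho)(s_l-q_l)+o(s_l).
\end{equation}
As $\rho>1/2$, the inequality $P_l<H_l+w$ forces $s_l-q_l=o(s_l)$. Then
$D_l=o(s_l)$ by \eqref{e:defect}, so $x$ is regular and (c) applies.
\end{proof}

The upper branch $\V=1$ occurs at every density $0<\rho\le\gamma_2$: particles
of velocity $1$ placed at the sites $\lfloor n/\rho\rfloor$, $n\in\mathbb Z$,
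never slow down. The case $\rho=\gamma_2$ shows that the parenthetical
inequality $\rho_-<\gamma_2$ in \cite[Theorem~3.1(b)]{B} has to be non-strict.

\section{Sharpness of the error bound}\label{s:sharp}

Part (c) is stated in \cite{B}, for ultimately jammed $x$ with
$\rho_-(x)>\gamma_1$, in the form
\begin{equation}\label{e:printed}
 \bigl|\V_\pm(x)-F(\rho_\mp(x))\bigr|
 \le\Bigl(\frac1{\rho_\mp(x)}-1\Bigr)\Reg(x).
\end{equation}
The proof there uses the inequality $t_l\ge s_l$ (``$t\ge i_t$'' in the proof of
Lemma~3.3). If it holds for large $l$, then \eqref{e:id2} does give
\eqref{e:printed}. But a particle and a hole move towards each other, and in
general one has only $t_l\ge l$.

The bound \eqref{e:printed} also follows from \eqref{e:c1} whenever $\Reg(x)=0$
or $\V_\pm\le1-\rho_\mp$. For configurations with a density there are no other
cases in which it is true, because \eqref{e:c1} with the upper sign is then an
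equality.

\begin{theorem}\label{t:sharp}
If $x$ is ultimately jammed and has a density $\rho\in(\gamma_1,1)$, then
\[
 \V_+(x)-F(\rho)=\frac{\V_+(x)}{\rho}\,\Reg(x).
\]
\end{theorem}

\begin{proof}
Pass to the standard version. By \eqref{e:defect} and \eqref{e:PH},
\[
 D_l=\Bigl(\rho-\frac{1-\rho}w\Bigr)(s_l-q_l)+o(s_l),
\]
and the coefficient is positive. Hence $\Reg(x)=\limsup D_l/s_l\le\rho<1$. Since
$l/s_l\to1-\rho$, identity \eqref{e:id} yields
$1-\rho=(1-\Reg(x))\varphi(\V_+)$, which rearranges to the claim.
\end{proof}

\begin{theorem}\label{t:counter}
For every $a<1$ there is an ultimately jammed $x\in X$ with
$\rho(x)=1/2>\gamma_1$ for which \eqref{e:printed} fails.
\end{theorem}

\begin{proof}
Let $x$ be standard, and fill the positive sites with words $W_1W_2\dots$, where
$W_l=(0,1,-1)$ if $l$ is a factorial and $W_l=(1,-1)$ otherwise. Then $N_l-l$
tends to infinity and is $o(l)$. So $\rho=1/2$, and $t_l-l\to\infty$ by
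\eqref{e:trivial}. By Lemma~\ref{l:jam} there are infinitely many permanent
jams, and $x$ is ultimately jammed.

If $l$ is not a factorial, then $J_l(0)$ is empty, and the same lemma gives
$t_l=t_{l-1}+1$. By \eqref{e:key}, $t_{i!}=O(i!)$. For $l=(i+1)!-1$ we thus have
$t_l\le t_{i!}+l=l+o(l)$, so $\V_+=1$. Since $F(1/2)=1/w$,
Theorem~\ref{t:sharp} gives $\Reg(x)=\frac12(1-1/w)$, which is positive as
$w\ge2$. With the upper sign, the left side of \eqref{e:printed} equals $1-1/w$,
which is twice its right side.
\end{proof}

In this example $\Reg^*(x)=2\Reg(x)$, so \eqref{e:c2} is attained as well.

\section*{Concluding remarks}

The two critical densities come from the two halves of \eqref{e:key}. The value
$\gamma_1$ compares the cost $w$ of a particle with the cost $1$ of a hole. The
value $\gamma_2$ reflects the fact that a hole lets at most one particle through
per step.

The life-time formula and the stability theorems of \cite{B} are separate
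results, which we have neither used nor reproved. Like the original theorem, our
argument concerns maximal velocity $1$. It depends on the fact that every
slowdown is a full stop, followed by a restart of fixed duration.

\end{document}
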